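\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\CP{\mathbb{CP}}
\def\g{\mathfrak{g}}
\def\h{\mathfrak{h}}
\def\s{\mathfrak{s}}
\def\so{\mathfrak{so}}
\def\cP{\mathcal{P}}
\def\cN{\mathcal{N}}
\def\cR{\mathcal{R}}
\def\cO{\mathcal{O}}
\def\ep{\epsilon}
\def\pd{\partial}
\def\ad{\operatorname{ad}}
\def\tr{\operatorname{tr}}
\def\pr{\operatorname{pr}}
\def\Res{\operatorname{Res}}
\def\Ric{\operatorname{Ric}}
\def\Ker{\operatorname{Ker}}
\def\End{\operatorname{End}}
\def\Vir{\mathrm{Vir}}
\def\sx{\mathsf{x}}
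\def\sw{\mathsf{w}}
\def\sj{\mathsf{j}}
\newcommand{\no}[1]{{:}#1{:}}

\title[Local charges of quantum sigma models]{A topological obstruction to higher-spin local charges in quantum sigma models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A two-dimensional sigma model with a compact irreducible Riemannian target is shown to have no local conserved charge of spin greater than one in perturbation theory, unless the target is Ricci-flat or its first real Pontryagin class vanishes. As an application of the underlying curvature criterion, higher charges of every spin are excluded for $\CP^N$ with $N\geq2$, for the flag manifolds $U(N)/U(1)^N$ with $N\geq 3$, and for all compact irreducible symmetric spaces outside the known quantum integrable list.
\end{abstract}

\maketitle

\section{Introduction}

Polyakov \cite{Po} and Goldschmidt and Witten \cite{GW} found that the sigma models on spheres and on classical groups keep local conserved charges of higher spin after quantization. Such charges force the scattering to factorize \cite{Pa}. Every symmetric space gives a classically integrable model, but the non-local charge of the $\CP^N$ model is anomalous for $N\geq2$ \cite{AAG}. The compact irreducible symmetric spaces for which the non-local charge is known to survive are
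\begin{equation}\label{list}
G/H\ \text{with $H$ simple},\qquad \frac{SO(2m)}{SO(m)\times SO(m)},\qquad \frac{Sp(2m)}{Sp(m)\times Sp(m)},
\end{equation}
where $U(1)$ counts as simple \cite{AFG,EKY}.

Evans, Kagan, MacKay and Young \cite{EKMY} found a higher local charge for each space of classical type in \eqref{list} and suggested that the list is complete. Their method, that of \cite{GW}, compares the number of possible anomalies with the number of total derivatives. It can prove that a charge exists, but it gives no conclusion when the count is unfavourable. Komatsu, Mahajan and Shao \cite{KMS} extended the count to all spins and found no positive index for $\CP^N$, $N\geq2$, or for the flag manifolds. This is again only a lower bound. Eck and Fendley \cite[Section 4.3]{EF} recently observed that the available results do not conclusively rule out integrability even for $\CP^N$.

For perturbed conformal field theories there is an exact approach, due to Zamolodchikov \cite{Za} and Feigin and Frenkel \cite{FF1}. To first order in the coupling, the local charges form the kernel of certain \emph{screening operators}. In this paper we identify the screening operators of a sigma model and use them to exclude charges of all spins at once. No symmetry of the target or of the current is assumed.

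Let $M$ be a connected Riemannian manifold of dimension $n\geq3$ with curvature $R$. Let $\pi_M$ be the bundle of Heisenberg vertex algebras of the tangent spaces, and let $\int$ denote the class modulo total derivatives. We define local charges to first order in the curvature, using only three general properties of a quantization (Definition \ref{defquant}). The first result (Theorem \ref{main1}) is that these properties determine the conservation condition. A charge of spin $s$ exists if and only if
\[
\textstyle\int Y_{R(\eta,\cdot)}P=\nabla_\eta\int Q\qquad(\eta\in TM)
\]
for a nonzero parallel quasi-primary section $P$ of $\pi_M$ of weight $s+1$ and some section $Q$. Here $Y_A$ is an explicit screening operator, cubic in the free fields.

The second result (Theorem \ref{main2}) restricts the set of screening operators that can annihilate a given $\int P$. Its main ingredient is a commutator formula for symmetric spaces (Proposition \ref{anomaly}). Certain relations among the classical screening operators fail after quantization, and the defect is a rotation given by the first Pontryagin form.

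Now suppose that the holonomy algebra of $M$ is irreducible. The third result (Theorem \ref{main3}) says that a charge of any spin $s\geq2$ forces one of the following conditions:
\begin{enumerate}
\item[(a)] $\Ric(\eta)=\nabla_\eta\theta$ for a vector field $\theta$, so that $M$ is a steady Ricci soliton.
\item[(b)] $R(\eta,v)=(\nabla_\eta K)(v)+\Sigma\eta\wedge v$ for some $K\in\Omega^1(M,\so(TM))$ and some endomorphism $\Sigma$ of $TM$.
\item[(c)] $M$ is locally symmetric and its first Pontryagin form vanishes.
\end{enumerate}
Conversely, each of (a) and (b) gives a charge of spin $3$ at this order. The spaces in (c) are locally those of \eqref{list} and their duals. Condition (b) makes all real Pontryagin classes vanish. Consequently, \emph{a compact irreducible target with $p_1(M)\neq0$ in $H^4(M,\R)$ has a higher local charge only if it is Ricci-flat}. The same conclusion holds for compact irreducible K\"ahler targets. The list \eqref{list} is complete, not only among compact symmetric spaces but, up to local homothety, among all compact irreducible Einstein manifolds of positive scalar curvature.

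The class $p_1$ is a familiar obstruction in chiral theories \cite{MN,GMS}; see \cite{CCSV} for homogeneous targets. For $\CP^N$, the holomorphic part of our commutator formula is the known anomaly of the $\mathfrak{sl}_{N+1}$ currents of a $\beta\gamma$-system \cite{Ne,By}, and Bykov \cite{By} has related such anomalies to quantum integrability. The models considered here are not chiral. In them $p_1$ obstructs the higher conservation laws, not the theory itself.

Our negative results apply to all orders of perturbation theory (Remark \ref{allorders}), while the existence statements concern the first order only. We make no non-perturbative claim, and we do not prove existence in case (c), which is known for classical groups \cite{GW,EKMY}. Topological terms do not change the field equations and are allowed. Non-closed $B$-fields are not treated.

\section{Heisenberg vertex algebras and curvature tensors}

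Let $V$ be a real Euclidean space of dimension $n\geq3$ with orthonormal basis $\{e_i\}$. We identify $\bigwedge^2V$ with $\so(V)$ by $(v\wedge w)y=(v,y)w-(w,y)v$. We put $\langle B,B'\rangle=-\frac12\tr(BB')$, so that $\langle B,v\wedge w\rangle=(Bv,w)$.

\subsection{Heisenberg vertex algebra}
We refer to \cite{LL} for vertex algebras. Let $\pi$ be the real Heisenberg vertex algebra of $V$, with $[v_m,w_l]=m(v,w)\delta_{m+l,0}$ and $v_0=0$. It is the polynomial ring in the variables $(e_i)_{-m}$, $m>0$. It is graded by the polynomial \emph{degree} and by the \emph{weight}, where $v_{-m}$ has weight $m$. We write $\pi_k$ for the part of weight $k$. For homogeneous $P,Q$, the product $P_{(-1)}Q$ equals the commutative product $PQ$ up to terms of lower degree. Put
\[
a_m=\sum_ie_i\otimes(e_i)_m,\qquad x(z)=-\sum_{m\neq0}\frac{a_m}{m}z^{-m},\qquad u(z)=x'(z),
\]
and let $x_+,u_+$ be the parts with $m<0$.

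The conformal vector $T=\frac12(a_{-1},a_{-1})$ generates a vertex subalgebra $\Vir$. The operators $L_{-1}=\sum_{m>0}(a_{-m-1},a_m)$ and $L_1=\sum_{m>0}(a_{-m},a_{m+1})$ preserve the degree. They are adjoint for the standard positive definite form, so
\begin{equation}\label{qp}
\pi=\Ker L_1\oplus L_{-1}\pi .
\end{equation}
Elements of $\Ker L_1$ are called \emph{quasi-primary}. The derivation $L_{-1}$ is injective in positive weights. We write $\int:\pi\to\pi/L_{-1}\pi$ for the projection.

A \emph{symbol} is a possibly infinite linear combination of monomials, of bounded degree and fixed weight, in commuting variables $(e_i)_m$, $m\neq0$. Normal ordering turns a symbol $F$ into an operator $\no{F}$ on $\pi$. We have
\begin{equation}\label{var}
[O,\no{F}]=\no{\delta F},\qquad
\delta x=\begin{cases}z^mv,&O=v_m,\ m\neq0,\\ z^{1\pm1}u-a_{\pm1},&O=L_{\pm1}.\end{cases}
\end{equation}
For $L_{\pm1}$ this holds because $\ad L_{\pm1}$ preserves the spans of the creation operators and of the annihilation operators. In particular, the natural action of $B\in\so(V)$ on $\pi$ is
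\[
\rho(B)=\no{\mu_B},\qquad \mu_B=\tfrac12\Res(Bu,x),\qquad[\rho(B),v_m]=(Bv)_m .
\]

\subsection{Weak curvature tensors}
For a subalgebra $\s\subset\so(V)$, let $\cP(\s)$ be the space of linear maps $A:V\to\s$ such that
\begin{equation}\label{cyc}
(A(v)w,y)+(A(w)y,v)+(A(y)v,w)=0 .
\end{equation}
These spaces were studied by Leistner \cite{Le} and Galaev \cite{Ga}. Put $\tau(A)=\sum_iA(e_i)e_i$. If $R$ is an algebraic curvature tensor with values in $\s$, then $R_\eta=R(\eta,\cdot)$ lies in $\cP(\s)$ and $\tau(R_\eta)=\Ric(\eta)$. The space $\cP=\cP(\so(V))$ is the orthogonal sum of
\[
\cP_0=\Ker\tau\qquad\text{and}\qquad\cP_1=\{\eta\wedge\cdot\mid\eta\in V\},
\]
and $\tau(\eta\wedge\cdot)=(1-n)\eta$. We use two known facts; see \cite{Al} and \cite[Sections 2--3]{Ga}.
\begin{enumerate}
\item[(P1)] The $\so(V)$-module $\cP_0$ is irreducible if $n\neq4$. If $n=4$, it is the sum of two non-isomorphic irreducible modules, formed by its elements with self-dual values and with anti-self-dual values.
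\item[(P2)] Let $\s$ be the isotropy algebra of an irreducible symmetric space, other than $\so(n)$, $\mathfrak u(m)$ and $\mathfrak{sp}(m)\oplus\mathfrak{sp}(1)$ in their standard representations. Then the algebraic curvature tensors with values in $\s$ form a line.
\end{enumerate}

For the rest of this section, $\s$ acts irreducibly on $V$. Let $b$ run over an orthonormal basis of $\s$, and put $C=-\sum_b\ad_b^2\in\End\s$. This operator is symmetric and non-negative, and its eigenspaces are ideals. Define $\cR\in\End\so(V)$ to be $(1+\frac12C)^{-1}$ on $\s$ and $0$ on $\s^\perp$. The next lemma can be extracted from the classification in \cite{Le,Ga}. We prove it directly, since we need the formula.

\begin{lemma}\label{vector}
Let $\eta\mapsto A_\eta$ be an $\s$-equivariant map $V\to\cP(\s)$ with $\tau(A_\eta)=\eta$. Then $A_\eta(v)=-\cR(\eta\wedge v)$. This is the curvature tensor $R^0(\eta,v)$ of a compact irreducible symmetric space with isotropy algebra $\s$.
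\end{lemma}

\begin{proof}
Let $A\in\cP(\s)$ and $B\in\s$. By \eqref{cyc},
\begin{align*}
\langle B,A(v)\rangle&=\tfrac12\sum_i(A(v)e_i,Be_i)=-\sum_i(A(e_i)Be_i,v)\\
&=-\sum_i([A(e_i),B]e_i,v)-(B\tau(A),v).
\end{align*}
Expanding $[A(e_i),B]$ in the basis $\{b\}$ gives
\[
A(v)=\sum_b[b,A(bv)]-\pr_\s(\tau(A)\wedge v).
\]
Equivariance means that $[b,A_\eta(v)]=A_{b\eta}(v)+A_\eta(bv)$. Since $\sum_bb^2$ is a scalar on $V$, it implies $\sum_b[b,A_\eta(bv)]=-\frac12CA_\eta(v)$. This proves the formula.

Thus $R^0$ is skew in $\eta,v$ and has the pair symmetry, and \eqref{cyc} is its Bianchi identity. It is $\s$-invariant, its values span $\s$, and its Ricci operator is the identity. Cartan's construction now gives the symmetric space.
\end{proof}

\subsection{The Pontryagin form of a symmetric space}\label{sym}
We keep the hypothesis of Lemma \ref{vector}. The symmetric Lie algebra is $\g=\s\oplus V$, with $[B,v]=Bv$ and $[v,w]=\cR(v\wedge w)$. The scalar product of $V$ extends to an invariant one on $\g$ by $(B,B')=\langle(1+\frac12C)B,B'\rangle$. Since $\Ric=1$, we have $\tr\cR=n/2$.

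Choose the basis $\{b\}$ so that $\cR b=r_bb$. Schur's lemma and the fact that the eigenspaces of $\cR$ in $\s$ are ideals give, for $k\geq1$,
\begin{equation}\label{cas}
\sum_br_b^k\,b^2=-\tfrac2n\tr\cR^k\ \text{ on }V,\qquad
\sum_br_b^k\ad_b^2=-\cR^kC=2\cR^k-2\cR^{k-1}\ \text{ on }\s .
\end{equation}
The elements $\beta=\sqrt{r_b}\,b$ are orthonormal for $(\,,)$. We have
\begin{equation}\label{ids}
\sum_\beta[\beta v,\beta w]=\cR[v,w],\qquad
\tfrac12\tr_\s(\ad_B\ad_{B'})=\langle B,B'\rangle-(B,B').
\end{equation}
The first identity follows by applying $\sum_\beta\ad_\beta^2$ to $[v,w]$ and using \eqref{cas}. In the second, both sides equal $-\frac12\langle CB,B'\rangle$.

The first Pontryagin form is a nonzero multiple of the $4$-form
\begin{equation}\label{Omega}
\Omega(v,w,y,e)=\langle[v,w],[y,e]\rangle+\langle[w,y],[v,e]\rangle+\langle[y,v],[w,e]\rangle .
\end{equation}
The same expression with $(\,,)$ in place of $\langle\,,\rangle$ vanishes by the Jacobi identity. Define $\hat\Omega\in\End\so(V)$ by $\langle\hat\Omega(v\wedge w),y\wedge e\rangle=\Omega(v,w,y,e)$. It is symmetric and traceless.

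\begin{lemma}\label{pont}
The following are equivalent: \textup{(1)} $\Omega=0$; \textup{(2)} $\hat\Omega(\s^\perp)\subset\s$; \textup{(3)} $C$ is a scalar; \textup{(4)} the symmetric space belongs to \eqref{list}.
\end{lemma}

\begin{proof}
Substitute $\langle[v,w],[y,e]\rangle=\sum_br_b^2(bv,w)(by,e)$ in \eqref{Omega}. With $c=\frac2n\tr\cR^2$, this gives
\[
\hat\Omega\omega=\cR^2\omega+\sum_br_b^2\,b\omega b=\cR^2\omega-c\,\omega-\tfrac12\sum_br_b^2\ad_b^2\omega .
\]
So $\hat\Omega$ preserves $\s$ and $\s^\perp$, and it equals $\cR-c$ on $\s$ by \eqref{cas}. In particular (1) implies (3), and $\tr(\hat\Omega\cR)=0$.

If (2) holds, then $\hat\Omega$ vanishes on $\s^\perp$. Hence $\tr\hat\Omega^2=\tr(\hat\Omega\cR)-c\tr\hat\Omega=0$, which gives (1). If (3) holds, the two scalar products on $\s$ are proportional, which also gives (1). Clearly (1) implies (2).

Condition (3) says that the Killing forms of $\s$ and $\g$ are proportional on $\s$. This is automatic if $\s$ is simple. It fails for Hermitian spaces, where $\s$ is non-abelian and has a centre. In the remaining cases it says that the quotient of the dual Coxeter number by the Dynkin index is the same for all simple ideals of $\s$. In Cartan's list these quotients are $(p-2,q-2)$ for real Grassmannians and $(p+1,q+1)$ for quaternionic ones. For the exceptional spaces of $G_2,F_4,E_6,E_7,E_8$ they are $(\frac23,2)$, $(4,2)$, $(6,2)$, $(10,2)$, $(18,2)$. Hence (3) is equivalent to (4).
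\end{proof}

\section{Screening operators for sigma models}

\subsection{Local charges}
Let $\phi(\sigma^+,\sigma^-)$ be a map to $M$ satisfying the field equation $\nabla_-\pd_+\phi=0$. Substitute
\[
a_{-k-1}=\frac{1}{\ep\,k!}\nabla_+^k\pd_+\phi,\qquad \eta=\frac1\ep\,\pd_-\phi .
\]
Then sections of $\pi_M$ become the local expressions containing only $+$ derivatives, and $\pi_M$-valued $1$-forms become those containing exactly one $-$ derivative. For $A\in\cP$, let $X_A$ be the derivation of the commutative ring $\pi$ given by
\[
X_Au_+(z)=A(x_+(z))\,u_+(z).
\]
It preserves the weight and raises the degree by one. Commuting $\nabla_-$ through $\nabla_+^k$ gives the classical formulas
\[
\pd_+=L_{-1}+\ep\sum_i(e_i)_{-1}\nabla_{e_i},\qquad\pd_-=\ep\nabla_\eta+\ep^2X_{R_\eta}+O(\ep^3).
\]

In the quantum theory $\ep^2$ is the coupling constant, and at $\ep=0$ the operator product is that of $\pi$. To first order in the curvature we work with
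\[
\cO^p=\Omega^p(M,\pi_M)\otimes\R[\ep]/(\ep^3),\qquad p=0,1 .
\]

\begin{definition}\label{defquant}
A \emph{quantization} consists of $\R[\ep]$-linear maps $\pd_+:\cO^p\to\cO^p$ and $\pd_-:\cO^0\to\cO^1$, of weights $1$ and $0$ respectively, with the following properties.
\begin{enumerate}
\item[(Q1)] $\pd_+\pd_-=\pd_-\pd_+$, $\ \pd_+\equiv L_{-1}\bmod\ep$, and $\pd_-=\ep\nabla+\ep^2D$ for some $D$.
\item[(Q2)] $D(P_{(m)}Q)=(DP)_{(m)}Q+P_{(m)}DQ$ for parallel sections $P,Q$ and all $m$.
\item[(Q3)] If $P$ is parallel of degree $d$, then $D_\eta P-X_{R_\eta}P$ has degree less than $d$.
\end{enumerate}
A \emph{local charge of spin} $s\geq1$ is given by a current $J\in\cO^0$ of weight $s+1$ such that $\pd_-J\in\pd_+\cO^1$ and $\int J\not\equiv0\bmod\ep$.
\end{definition}

Condition (Q2) expresses that translations are derivations of the operator product. Condition (Q3) expresses that quantum corrections come from Wick contractions, each of which removes two fields. These are the only properties of the quantum theory that we use. The currents have the same form as in \cite{GW,EKMY,KMS}, except that no invariance is imposed. The energy-momentum tensor corresponds to $s=1$.

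\begin{remark}\label{allorders}
Suppose that $\pd_\pm$ extend to commuting operators over $\R[[\ep]]$, and that $J$ is conserved to all orders and is not in the image of $\pd_+$. If $\int J\equiv0\bmod\ep$, we can subtract a derivative from $J$ and divide by $\ep$. The result is again conserved, because $L_{-1}$ is injective in positive weights. This process must stop, since otherwise $J$ would be a derivative. So $J$ yields a local charge in the sense of Definition \ref{defquant}.
\end{remark}

\subsection{Screening operators}
For $A\in\cP$ we define the \emph{screening operator}
\[
Y_A=\no{y_A},\qquad y_A=\tfrac13\Res(A(x)x,u).
\]
The map $A\mapsto Y_A$ is $O(V)$-equivariant. Integration by parts and \eqref{cyc} give
\begin{equation}\label{vary}
\delta y_A=-\Res(A(x)u,\delta x),\qquad\Res(A(x)u,v)=\mu_{A(v)}\quad(v\in V).
\end{equation}

\begin{lemma}\label{scr}
The operator $Y_A$ preserves the weight and has the following properties.
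\begin{enumerate}
\item $Y_A-X_A$ lowers the degree by exactly one.
\item $[L_{-1},Y_A]=\sum_i(e_i)_{-1}\rho(A(e_i))$ and $[L_1,Y_A]=\tau(A)_1+\sum_i(e_i)_1\rho(A(e_i))$.
\item $Y_A$ vanishes on $\pi_0\oplus\pi_1$, and $Y_AT=\frac12\tau(A)_{-2}$.
\item If $A\in\cP(\s)$ and $P,Q\in\pi^\s$, then $Y_A(P_{(m)}Q)=(Y_AP)_{(m)}Q+P_{(m)}Y_AQ$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Each monomial of $Y_A$ has weight zero, so it contains one or two annihilation operators. The monomials with one annihilation operator form a derivation of the ring $\pi$. By \eqref{var} and \eqref{vary}, this derivation sends $v_{-m}$ to $\Res z^{-m}(A(x_+)u_+,v)$. So it is $X_A$.

(2) We have $(A(x)u,u)=0$. Hence \eqref{var} and \eqref{vary} show that the symbol of $[L_{\pm1},Y_A]$ is $\sum_i(e_i)_{\pm1}\mu_{A(e_i)}$. In the normal order $(e_i)_1$ stands on the right, and moving it to the left produces $\tau(A)_1$.

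(3) By (1), $Y_A$ changes the parity of the degree. This gives the first claim and shows that $Y_AT=w_{-2}$ for some $w\in V$. Applying $L_1$ and using (2), we get $2w=\tau(A)$.

(4) Let $\tilde\pi=\pi[x_0]$, where $x_0$ is a $V$-valued variable. It is a $\pi$-module on which $v_0$ acts as the derivative with respect to $x_0$ in the direction $v$. The square-zero extension $\pi\oplus\tilde\pi$ is a vertex algebra \cite[Section 4.8]{LL}. Therefore the zero mode of any element of $\tilde\pi$ is a derivation $\pi\to\tilde\pi$.

The field of $e^{(\lambda,x_0)}$ acts on $\pi$ as the usual vertex operator $\no{e^{(\lambda,x_0+x(z))}}$. Expanding in $\lambda$, we see that the zero mode of $\frac13(A(x_0)x_0,a_{-1})$ is obtained from $Y_A$ by replacing $x$ with $x_0+x$. By \eqref{vary} and $\Res u=0$, it equals $Y_A-\rho(A(x_0))$. On $\pi^\s$ this is $Y_A$.
\end{proof}

For $A=R_\eta$, part (3) is the usual one-loop trace anomaly, which is proportional to the Ricci tensor \cite{Fr}.

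\subsection{The conservation condition}

\begin{lemma}\label{rigid}
Let $H\subset O(V)$ be a subgroup. Suppose that a linear map $D:\pi^H\to\pi$ preserves the weight, strictly lowers the degree, and satisfies the Leibniz rule for all $m$-th products. Then $D=0$.
\end{lemma}

\begin{proof}
Suppose not, and let $\bar D$ be the nonzero homogeneous component of $D$ that lowers the degree the least. It is a derivation for the commutative product. It commutes with $L_{-1}$, since $L_{-1}P=P_{(-2)}1$. Extend $\bar D$ to a derivation of the fraction field $\mathbb F$ of $\pi$.

Put $u_k=L_{-1}^ka_{-1}\in V\otimes\pi$ and $G_{kl}=(u_k,u_l)\in\pi^H$. By degree and weight, $\bar DG_{kl}=(c_{kl},u_{k+l+1})$ with $c_{kl}\in V$. Apply $\bar D$ to the relation
\[
\det(G_{k_il_j})_{0\leq i,j\leq n}=0,
\]
where $k_0=k$, $l_0=l$, and the other indices are distinct and greater than $k+l+1$. The vector $u_{k+l+1}$ occurs only in the term $\bar DG_{kl}\cdot\det(G_{k_il_j})_{i,j\geq1}$, and this minor is nonzero. Hence $\bar DG_{kl}=0$ for all $k,l$.

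Define $\gamma\in\End V\otimes\mathbb F$ by $\gamma u_k=\bar Du_k$ for $k<n$. The equations $\bar DG_{kl}=0$ show that $\gamma$ is skew and that $\bar Du_k=\gamma u_k$ for all $k$. So on $\pi^H$ we can write $\bar D=\sum_jf_j\rho(B_j)$, where $f_j\in\mathbb F$ and the restrictions of the $\rho(B_j)$ to $\pi^H$ are linearly independent over $\mathbb F$. Commutation with $L_{-1}$ gives $L_{-1}f_j=0$, so $f_j\in\R$. Then $\bar D$ preserves the degree, a contradiction.
\end{proof}

\begin{theorem}\label{main1}
Quantizations exist. For any quantization, a local charge of spin $s$ exists if and only if there are sections $P,Q$ of $\pi_M$ of weight $s+1$, with $P$ nonzero, parallel and quasi-primary, such that
\begin{equation}\label{cons}
\textstyle\int Y_{R_\eta}P=\nabla_\eta\int Q\qquad(\eta\in TM).
\end{equation}
\end{theorem}

\begin{proof}
Take the classical $\pd_+$ and $\pd_-=\ep\nabla_\eta+\ep^2Y_{R_\eta}$. By Lemma \ref{scr} (2),
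\[
\pd_+\pd_--\pd_-\pd_+=\ep^2\sum_i(e_i)_{-1}\,\rho\bigl(R(\eta,e_i)+R(e_i,\eta)\bigr)=0 .
\]
Parallel sections correspond to elements of $\pi^H$, where $H$ is the holonomy group at a point, and $R_\eta$ takes values in the holonomy algebra. So (Q2) and (Q3) follow from Lemma \ref{scr} (4) and (1). For an arbitrary quantization, Lemma \ref{rigid} applied to $D_\eta-Y_{R_\eta}$ shows that $D_\eta=Y_{R_\eta}$ on parallel sections.

Let $J=\sum\ep^kJ_k$ give a charge, with $\pd_-J=\pd_+\Theta$ and $\Theta=\sum\ep^k\Theta_k$ of weight $s$. By \eqref{qp} and (Q1), we may subtract a derivative from $J$ so that $J_0$ is quasi-primary. It is then nonzero. At order $\ep^0$ we get $\Theta_0=0$. At order $\ep$ we get $\nabla J_0=L_{-1}\Theta_1$, and both sides vanish by \eqref{qp}. At order $\ep^2$ we get $\nabla J_1+DJ_0=L_{-1}\Theta_2$. This is \eqref{cons} with $P=J_0$ and $Q=-J_1$. Conversely, a solution of \eqref{cons} gives the current $J=P-\ep Q$.
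\end{proof}

Equation \eqref{cons} is linear and real, so allowing complex coefficients would not change the existence question.

\section{Kernels of the screening operators}

\subsection{Traceless screening operators}
We regard the classical screening operators as vector fields, and find their orbits by a computation in the tangent space at one point. This technique is used by Feigin and Frenkel \cite{FF2} for Toda screening operators and by Nakatsuka \cite{Na} for a class of classical affine $\mathcal W$-algebras. Put $T^{(k)}=L_{-1}^kT$, and fix null vectors $p,q\in V\otimes\C$ with $(p,q)=1$.

\begin{lemma}\label{orbit}
Let $\cN_0\subset\cP_0$ be a nonzero $\so(V)$-submodule. If $f\in\pi^{\so(V)}$ and $X_Af=0$ for all $A\in\cN_0$, then $f$ is a polynomial in the $T^{(k)}$.
\end{lemma}

\begin{proof}
For large $N$, view $f$ as a function of $u_+\in V[z]/z^N$. The $X_A$ and the rotations generate a Lie algebra $\mathfrak L$ of vector fields on this space. These fields are tangent to the fibres of
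\[
t:V[z]/z^N\to\R[z]/z^N,\qquad t(u_+)=\tfrac12(u_+,u_+)=\sum_kT^{(k)}z^k/k! .
\]
Fix a unit vector $e$, and let $\mathfrak L_e$ be the space of values of $\mathfrak L$ at the constant jet $e$. It contains $e^\perp$. It is stable under the linearization of any element of $\mathfrak L$ that vanishes at $e$.

Choose a symmetric traceless operator $S$ with kernel $\R e$. Then $A(w)=e\wedge Sw$ lies in $\cP_0$ and satisfies $A(e)=0$ and $A(w)e=Sw$. If $n\neq4$, then $A\in\cN_0$ by (P1). If $n=4$, replace $A$ by twice its self-dual or anti-self-dual part, one of which lies in $\cN_0$. The two identities persist, since $*(e\wedge Sw)$ annihilates $e$. Now $X_A$ vanishes at $e$, and its linearization there is
\[
z^kw\mapsto z^{k+1}Sw/(k+1).
\]
Hence $\mathfrak L_e=e^\perp[z]/z^N=\Ker dt_e$.

Since $t$ is a submersion at $e$, the fields in $\mathfrak L$ span $\Ker dt$ near $e$. Thus $f$ is annihilated by $\so(V)[z]$ near $e$, and hence everywhere. After complexification, $f$ is invariant under $SO(n,\C[z]/z^N)$, which acts transitively on the fibre of $t$ over any unit. As $t(p+\theta q)=\theta$, we obtain $f(u_+)=f(p+t(u_+)q)$ on a dense set. This proves the lemma.
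\end{proof}

\begin{proposition}\label{vir}
For $\cN_0$ as in Lemma \ref{orbit}, the joint kernel of the operators $Y_A$, $A\in\cN_0$, on $\pi^{\so(V)}$ is $\Vir$.
\end{proposition}

\begin{proof}
The kernel contains $\Vir$ by Lemma \ref{scr} (3) and (4). If $P$ lies in the kernel, its component of top degree is annihilated by the $X_A$. By Lemma \ref{orbit}, this component is also the top component of an element of $\Vir$. Subtract that element and use induction on the degree.
\end{proof}

\begin{lemma}\label{trace}
Let $P\in\Vir$ be nonzero and quasi-primary, of weight at least $3$. Then $\int Y_AP\neq0$ for some $A\in\cP_1$.
\end{lemma}

\begin{proof}
Let $\alpha,\theta$ be differential indeterminates, with $\alpha$ inverted. The substitution $u_+=\alpha p+\alpha^{-1}\theta q$ is a homomorphism of differential algebras that sends $T$ to $\theta$ and $q_{-1}$ to $\alpha$. In particular, the $T^{(k)}$ are algebraically independent. So if $P$ is written as a combination of ordered monomials in the $T^{(k)}$, of maximal length $d$, then its top component is a homogeneous polynomial $F$ of degree $d$ in the $T^{(k)}$.

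Let $\tau(A)=2\eta$. By Lemma \ref{scr} (3) and (4), the component of degree $2d-1$ of $Y_AP$ is
\[
\sum_k\frac{\pd F}{\pd T^{(k)}}\,L_{-1}^{k+1}\eta_{-1}\equiv-(L_{-1}\xi)\,\eta_{-1}\mod L_{-1}\pi,\qquad\xi=\frac{\delta F}{\delta T}.
\]
Suppose that this is a total derivative for all $\eta$. By linearity we may take $\eta=q$, and then $\alpha\,\xi(\theta)'$ is a total derivative. Its variational derivative with respect to $\alpha$ must vanish, so $\xi$ is constant. But $\xi$ has positive weight. Hence $\xi=0$, and $F$ is a total derivative. This contradicts \eqref{qp}, because $F$ is nonzero and quasi-primary.
\end{proof}

\subsection{The anomaly}
We work in the setting of Section \ref{sym} and write $Y_\eta=\no{y_\eta}$ for the screening operator of $A=[\eta,\cdot]$. Fix $\omega=\sum_j\eta_j\wedge\zeta_j\in\s^\perp$. We suppress the index $j$ and the sum over it, so that the condition $\omega\in\s^\perp$ reads
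\begin{equation}\label{comm}
[\eta,\zeta]=0 .
\end{equation}
Let $v\mapsto\Theta_v$ be an $\s$-equivariant map $V\to\pi$. Then
\begin{equation}\label{descent}
Y_\eta L_{-1}\Theta_\zeta-Y_\zeta L_{-1}\Theta_\eta=L_{-1}(Y_\eta\Theta_\zeta-Y_\zeta\Theta_\eta).
\end{equation}
This follows from Lemma \ref{scr} (2), because $[[\eta,e_i],\zeta]-[[\zeta,e_i],\eta]=[[\eta,\zeta],e_i]=0$.

\begin{proposition}\label{anomaly}
On $\pi^\s$ we have $[Y_\eta,Y_\zeta]=-\rho(\hat\Omega\omega)$.
\end{proposition}

\begin{proof}
Put $Z=[Y_\eta,Y_\zeta]$. We first compute its quartic part. By Wick's theorem, its symbol is the Poisson bracket $\delta_\eta y_\zeta$. Here, by \eqref{var} and \eqref{vary}, $\delta_\eta x$ has no constant term, and its derivative is $[[\eta,x],u]$ with the $z^{-1}$ term removed. Hence
\[
\delta_\eta y_\zeta=-\Res\bigl(\delta_\eta x,(\delta_\zeta x)'\bigr).
\]
This expression does not change when constants are added to $\delta_\eta x$ and $\delta_\zeta x$.

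Write $[x,u]=w'+z^{-1}j_0$, where $w$ is $\s$-valued and $j_0=\Res[x,u]=-2\sum_\beta\mu_\beta\beta$. Put
\[
\sx=\ad_x,\qquad\sw=\ad_w,\qquad\sj=[\sx,\sx'],\qquad S=\Res z^{-1}\sx^2 .
\]
We have $[[\eta,x],u]=\sx'\sx\eta=\frac12((\sx^2)'-\sj)\eta$. So $\delta_\eta x=\frac12(\sx^2-\sw)\eta$ up to a constant, and
\[
\delta_\eta y_\zeta=-\tfrac14\bigl(\eta,\Res(\sx^2+\sw)(\sx^2-\sw)'\zeta\bigr).
\]
Integration by parts gives
\begin{align*}
\Res\sx^2(\sx^2)'&=\tfrac12\Res[\sx^2,(\sx^2)']=\tfrac12\Res(\sx^2\sj+2\sx\sj\sx+\sj\sx^2),\\
\Res\bigl(\sw(\sx^2)'-\sx^2\sw'\bigr)&=-\Res(\sx^2\sj+\sj\sx^2)+S\ad_{j_0}+\ad_{j_0}S,\\
-\Res\sw\sw'&=-\tfrac12\Res[\sw,\sw'].
\end{align*}
The terms without $S$ add up to $-\frac12\Res([\sx,[\sx,\sj]]+[\sw,\sw'])$. This is $\ad_h$ for an $\s$-valued symbol $h$, and $(\eta,[h,\zeta])=0$ by \eqref{comm}. Therefore
\[
\delta_\eta y_\zeta=\sum_\beta\nu_\beta\,\mu_\beta,\qquad\nu_\beta=\tfrac12\bigl((\eta,S\beta\zeta)-(\zeta,S\beta\eta)\bigr).
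\]
It follows that
\begin{equation}\label{Z}
Z=\sum_\beta\no{\nu_\beta}\,\rho(\beta)+E,
\end{equation}
where $E$ is a normally ordered quadratic operator of weight zero. There is no constant term, since $Z1=0$. So $E$ is a derivation of the ring $\pi$ of the form $v_{-m}\mapsto(E_mv)_{-m}$, with $E_m\in\End V$. On $\pi^\s$ we have $Z=E$.

Next we show that $E_m$ does not depend on $m$. Let $Q\in\pi^\s$. Lemma \ref{scr} (2) and \eqref{descent}, applied to $\Theta_v=Y_vQ$, give $ZL_{-1}Q=L_{-1}ZQ$. For $Q=(a_{-m},a_{-m})$ this reads
\[
2m\sum_i(e_i)_{-m}\bigl((E_{m+1}-E_m)e_i\bigr)_{-m-1}=0 .
\]
Hence $E_m=E_1$ for all $m$.

It remains to find $E_1$. The part of $(\eta,S\zeta)$ that acts on $\pi_1$ is
\[
([a_{-1},\eta],[a_1,\zeta])+([a_1,\eta],[a_{-1},\zeta]).
\]
Since $Z$ vanishes on $\pi_1$, \eqref{Z} gives $(E_1v,e)=-\frac12(I_1+I_2)$, where
\[
I_1=\sum_\beta([e,\eta],[\beta v,\beta\zeta])-(\eta\leftrightarrow\zeta),\qquad
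I_2=\sum_\beta([\beta v,\eta],[e,\beta\zeta])-(\eta\leftrightarrow\zeta).
\]
By \eqref{ids}, \eqref{Omega} and \eqref{comm},
\[
I_1=\langle[e,\eta],[v,\zeta]\rangle-\langle[e,\zeta],[v,\eta]\rangle=\Omega(\eta,\zeta,v,e).
\]
The second sum is a trace. Using \eqref{comm}, we get
\begin{align*}
I_2&=-\tr_\s\bigl(\ad_v(\ad_\eta\ad_e\ad_\zeta-\ad_\zeta\ad_e\ad_\eta)\bigr)\\
&=\tr_\s(\ad_v\ad_\zeta\ad_{[e,\eta]})-\tr_\s(\ad_v\ad_\eta\ad_{[e,\zeta]}).
\end{align*}
Only the skew parts $\frac12\ad_{[v,\zeta]}$ and $\frac12\ad_{[v,\eta]}$ of $\ad_v\ad_\zeta$ and $\ad_v\ad_\eta$ contribute. Apply the second identity in \eqref{ids}. The terms with $(\,,)$ cancel by the Jacobi identity and \eqref{comm}, so $I_2=I_1$. Thus $E_1=-\hat\Omega\omega$.
\end{proof}

\subsection{The annihilator of a local functional}

\begin{theorem}\label{main2}
Let $P\in\pi$ be nonzero and quasi-primary, of weight at least $3$. Suppose that its stabilizer $\s\subset\so(V)$ acts irreducibly on $V$, and put
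\[
\cN=\Bigl\{A\in\cP(\s)\ \Big|\ {\textstyle\int}Y_AP=0\Bigr\}.
\]
Then one of the following holds.
\begin{enumerate}
\item $\cN\subset\cP_0$.
\item $\s=\so(V)$ and $\cN=\cP_1$.
\item $\s\neq\so(V)$, and $\s$ is the isotropy algebra of a symmetric space in \eqref{list}.
\end{enumerate}
\end{theorem}

\begin{proof}
The space $\cN$ is an $\s$-module. If (1) fails, then $\tau:\cN\to V$ is surjective and has an equivariant section. By Lemma \ref{vector} we are in the setting of Section \ref{sym}, and $[v,\cdot]\in\cN$ for all $v\in V$.

Suppose that $\s=\so(V)$. Then $\cN=\cP_1\oplus\cN_0$ with $\cN_0\subset\cP_0$. For $A\in\cN_0$, the total derivative $Y_AP$ is quasi-primary by Lemma \ref{scr} (2), so it is zero. If $\cN_0\neq0$, Proposition \ref{vir} gives $P\in\Vir$, which contradicts Lemma \ref{trace}. So (2) holds.

Suppose that $\s\neq\so(V)$. Write $Y_vP=L_{-1}\Theta_v$, with $\Theta_v$ homogeneous of positive weight. The map $v\mapsto\Theta_v$ is unique, hence equivariant. By \eqref{descent} and Proposition \ref{anomaly}, $\rho(\hat\Omega\omega)P$ is a total derivative for every $\omega\in\s^\perp$. It is also quasi-primary, so it is zero. Since $\s$ is the full stabilizer of $P$, we get $\hat\Omega(\s^\perp)\subset\s$. Lemma \ref{pont} now gives (3).
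\end{proof}

\section{Targets with a higher local charge}

In this section $M$ is connected, $n\geq3$, and the holonomy algebra $\h$ is irreducible. A \emph{higher charge} is a local charge of spin at least $2$.

\subsection{The curvature criterion}

\begin{theorem}\label{main3}
If $M$ has a higher charge, then it satisfies one of the conditions \textup{(a)}, \textup{(b)}, \textup{(c)} of Section 1. Conversely, if $M$ satisfies \textup{(a)} or \textup{(b)}, then it has a local charge of spin $3$.
\end{theorem}

\begin{proof}
Take $P,Q$ as in Theorem \ref{main1}. Let $V$ be a tangent space and $H$ the holonomy group. The stabilizer $\s$ of $P$ contains $\h$, so it is irreducible and $R_\eta\in\cP(\s)$. The map $\Phi:A\mapsto\int Y_AP$ on $\cP(\s)$ is $H$-equivariant and has kernel $\cN$. By complete reducibility there is an $H$-equivariant map $\Psi$ in the opposite direction with $\Phi\Psi\Phi=\Phi$. Extend these spaces and maps over $M$ by parallel transport, and put $K=\Psi\int Q$. Then \eqref{cons} gives $\nabla_\eta K=\Psi\Phi(R_\eta)$, so
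\[
R_\eta-\nabla_\eta K\in\cN\qquad(\eta\in TM).
\]

Now apply Theorem \ref{main2}. In case (1), applying $\tau$ gives (a) with $\theta=\tau(K)$. Case (2) is (b). In case (3), $\s$ is not the standard $\mathfrak u(m)$ or $\mathfrak{sp}(m)\oplus\mathfrak{sp}(1)$ with $m\geq2$, since the corresponding projective spaces are not in \eqref{list}. By (P2), $R=fR^0$ for a function $f$. Here $R^0$ is the tensor of Lemma \ref{vector}, which is parallel because it is determined by $\s$. Then $\Ric=f$, so $f$ is constant by Schur's theorem. This gives (c).

For the converse, it suffices to find a nonzero quasi-primary $P\in\pi_4^{O(V)}$ and a section $K$ of $\cP$ such that $\int Y_{R_\eta-\nabla_\eta K}P=0$. Indeed, $Q=Y_KP$ then solves \eqref{cons}.

In case (a), take $K=\frac1{1-n}\theta\wedge\cdot$ and $P=T_{(-1)}T-\frac3{10}L_{-1}^2T$. Then $R_\eta-\nabla_\eta K\in\cP_0$, and Proposition \ref{vir} applies.

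In case (b), replace $K$ by its orthogonal projection to $\cP$. We still have $R_\eta-\nabla_\eta K\in\cP_1$. To find $P$ we repeat the count made for spheres in \cite{Po,GW}, with $u_k=L_{-1}^ka_{-1}$. The $O(V)$-invariants of weight $4$ have the basis $(u_0,u_0)^2$, $(u_1,u_1)$, $(u_0,u_2)$, and those of weight $3$ are spanned by $(u_0,u_1)$. So the invariant quasi-primary vectors of weight $4$ form a plane. The equivariant maps $V\to\pi_4$ are spanned by $u_3$, $(u_0,u_0)u_1$, $(u_0,u_1)u_0$, and those to $\pi_3$ have the basis $u_2$, $(u_0,u_0)u_0$. So the vanishing of $\int Y_AP$ for all $A\in\cP_1\cong V$ is at most one linear condition on that plane.
\end{proof}

\begin{ex}\label{su2}
A left-invariant metric on $SU(2)$ has an orthonormal frame in which $\nabla_{e_i}=\lambda_i\,e_j\wedge e_k$ and $\Ric(e_i)=2\lambda_j\lambda_ke_i$, for $(i,j,k)$ cyclic \cite{Mi}. Let $K$ be the connection form in this frame. Then
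\[
R(e_1,e_2)=(\lambda_1\lambda_2-\lambda_1\lambda_3-\lambda_2\lambda_3)\,e_1\wedge e_2,\qquad(\nabla_{e_1}K)(e_2)=\lambda_1(\lambda_2-\lambda_3)\,e_1\wedge e_2 .
\]
So (b) holds with $\Sigma=-\frac12\Ric$. This agrees with the integrability of Cherednik's anisotropic chiral model \cite{Ch}.
\end{ex}

\subsection{Global obstructions}

\begin{lemma}\label{geom}
\hspace{1mm}
\begin{enumerate}
\item If \textup{(a)} holds and $M$ is compact or has constant scalar curvature, then $\Ric=0$.
\item If \textup{(b)} holds and $\h\neq\so(V)$, then \textup{(a)} holds.
\item If \textup{(b)} holds, then all real Pontryagin classes of $M$ vanish.
\item If \textup{(b)} holds and $M$ is compact and Einstein, then $M$ has constant curvature.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) This is a standard property of steady solitons. Let $\kappa$ be the scalar curvature. The contracted Bianchi identity gives $\nabla\kappa=-2\Ric(\theta)$, and then
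\[
\Delta\kappa+(\theta,\nabla\kappa)=-2|\Ric|^2 .
\]
On a compact manifold the strong maximum principle makes $\kappa$ constant. If $\kappa$ is constant, then $\Ric=0$.

(2) The $\h$-module $\cP_1\cong V$ is irreducible, and the values of its elements span $\so(V)$. So $\cP_1\cap\cP(\h)=0$. There is therefore a parallel projection $\cP\to\cP(\h)$ that annihilates $\cP_1$. Apply it to (b), with $K$ taken in $\cP$, and then apply $\tau$.

(3) Antisymmetrizing (b) gives $2R=d^\nabla K+\Xi$. In an orthonormal coframe $\{\vartheta^i\}$, the entries of $\Xi$ are $\pm(\Sigma^i\wedge\vartheta^j-\Sigma^j\wedge\vartheta^i)$, where $\Sigma^i=\vartheta^i\circ\Sigma$. The first Bianchi identity $\sum_jR^{ij}\wedge\vartheta^j=0$ implies $\tr(\Xi\wedge R^{2k-1})=0$. The second Bianchi identity then gives
\[
2\tr R^{2k}=d\tr(K\wedge R^{2k-1}),\qquad k\geq1 .
\]

(4) For an Einstein metric, the $\cP_0$-component of $R_\eta$ is $W_\eta$, where $W$ is the Weyl tensor, and $W$ is divergence-free. By (b), $|W|^2=\sum_i\langle W_{e_i},\nabla_{e_i}K\rangle$. The right side is a divergence, so $W=0$.
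\end{proof}

\begin{cor}\label{compact}
Let $M$ be compact.
\begin{enumerate}
\item Suppose that $p_1(M)\neq0$ in $H^4(M,\R)$, or that $M$ is K\"ahler. Then $M$ has a higher charge if and only if it is Ricci-flat.
\item Suppose that $M$ is Einstein and has a higher charge. Then $M$ is Ricci-flat, or locally homothetic to a space in \eqref{list} or to its dual.
\end{enumerate}
\end{cor}

\begin{proof}
Combine Theorem \ref{main3} with Lemmas \ref{pont} and \ref{geom}. In the K\"ahler case, note that $\h\neq\so(V)$ and that \eqref{list} contains no irreducible Hermitian space of real dimension at least $4$.
\end{proof}

For example, every Riemannian metric on $\CP^N$ is irreducible by de Rham's theorem, and $p_1(\CP^N)\neq0$ for $N\geq2$. So no metric on this manifold with nonzero Ricci tensor has a higher charge.

\subsection{Symmetric spaces and flag manifolds}

\begin{cor}
An irreducible locally symmetric space with a higher charge is locally homothetic to a space in \eqref{list} or to its dual. In particular, there is no higher charge for $\CP^N$ and $\mathbb{HP}^N$ with $N\geq2$, for any other irreducible Hermitian symmetric space of complex dimension at least $2$, or for the real Grassmannians $SO(p+q)/SO(p)\times SO(q)$ with $p>q\geq2$.
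\end{cor}

\begin{proof}
If $\h=\so(V)$, the space has constant curvature and there is nothing to prove. Otherwise, since the space is Einstein and not Ricci-flat, Lemma \ref{geom} (1) and (2) exclude (a) and (b). So (c) holds, and Lemma \ref{pont} applies.
\end{proof}

The full flag manifolds have $p_1=0$, but the curvature criterion still excludes them.

\begin{cor}
For $N\geq3$, no $U(N)$-invariant metric on $U(N)/U(1)^N$ has a higher charge.
\end{cor}

\begin{proof}
A de Rham splitting would partition the roots of $A_{N-1}$ into two nonempty closed subsystems, which is impossible. So the metric is irreducible. It is not Ricci-flat, by Bochner's theorem on Killing fields. It is not symmetric, since $b_2\geq2$. It remains to exclude (b). By averaging, we may assume that $K$ and $\Sigma$ are invariant.

Let $F$ be a totally geodesic submanifold. Projecting (b) to $TF$ and taking the trace gives
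\[
\Ric_F(\eta)=\nabla_\eta\theta_F-(\dim F-1)\pr_{TF}\Sigma\eta,
\]
where the vector field $\theta_F$ is invariant under the stabilizer of $F$ in $U(N)$. We apply this to the real flag manifold $O(3)/O(1)^3$ and to the three root spheres of $U(3)/U(1)^3$. They are totally geodesic, being components of fixed point sets of isometries. None of them has a nonzero invariant vector field, so $\theta_F=0$.

Let $E_i$ be the standard basis of $\so(3)$, and put $x_i=|E_i|^2$ and $e_i=E_i/\sqrt{x_i}$. The real flag manifold is locally of the form in Example \ref{su2}, with $(\lambda_1+\lambda_2)(\lambda_1+\lambda_3)=1/x_1$. It gives $-(\Sigma e_1,e_1)=\lambda_2\lambda_3$. The root sphere tangent to $e_1$ has great circles of length $\pi\sqrt{x_1}$, so it gives $-(\Sigma e_1,e_1)=4/x_1$. Hence
\[
\lambda_2\lambda_3=4(\lambda_1+\lambda_2)(\lambda_1+\lambda_3)>0,
\]
and the same holds after cyclic permutations. So the $\lambda_i$ all have the same sign. But then $(\lambda_1+\lambda_2)(\lambda_1+\lambda_3)>\lambda_2\lambda_3$, a contradiction.
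\end{proof}

\end{document}
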